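\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Zeng's inequalities from a signature count]{Zeng's inequalities for intersection numbers\\ from a signature count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zeng's inequalities for intersection numbers of nef classes in an algebra with the K\"ahler package. The main estimate comes from the fact that a direct sum of three Lorentzian forms has only three positive eigenvalues. The argument also lowers the constant in the inequalities from $25$ to $3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite-dimensional commutative graded $\R$-algebra $A^\bullet=\bigoplus_{k=0}^dA^k$, a linear map $\deg\colon A^d\to\R$, and a nonempty open convex cone $K\subseteq A^1$. We call the elements of $K$ \textit{ample} and those of $\overline K$ \textit{nef}. The \textit{K\"ahler package} consists of the following conditions, for all $0\le k\le d/2$ and all ample $\ell_0,\ldots,\ell_{d-2k}$.
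\begin{enumerate}
\item (Poincar\'e duality) The map $\deg$ is bijective, and $(x,y)\mapsto\deg(xy)$ is a perfect pairing of $A^k$ with $A^{d-k}$.
\item (mixed Hard Lefschetz) Multiplication by $\ell_1\cdots\ell_{d-2k}$ is a bijection $A^k\to A^{d-k}$.
\item (mixed Hodge--Riemann relations) If $0\ne x\in A^k$ and $\ell_0\ell_1\cdots\ell_{d-2k}\,x=0$, then
\[
(-1)^k\deg(\ell_1\cdots\ell_{d-2k}\,x^2)>0.
\]
\end{enumerate}

The relations with $k\le1$ yield the inequalities of Alexandrov--Fenchel type. Zeng \cite{Zen26} obtained further inequalities from the relations with $k=2$, and used them to exhibit strictly Lorentzian polynomials that are not volume polynomials of nef classes in any such algebra. To state them, give $R=\R[X_1,\ldots,X_n]$ its usual grading and let $K_R\subseteq R^1$ be the cone of linear forms with positive coefficients. For $L,L'\in R^1$, write $L\preceq L'$ if $L'-L\in\overline{K_R}$.

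\begin{theorem}\label{thm:main}
Let $P\in R^2$ and $H,A_i,B_i,V_i\in R^1$, for $1\le i\le r$, satisfy $0\preceq A_i,B_i\preceq H$ and
\begin{equation}\label{eq:relation}
HP=\sum_{i=1}^rA_iB_iV_i.
\end{equation}
Assume that $(A^\bullet,\deg,K)$ has the K\"ahler package, with $d\ge4$. Let $f\colon R\to A^\bullet$ be a graded homomorphism with $f(K_R)\subseteq\overline K$, taking $P,H,A_i,B_i,V_i$ to $p,h,\alpha_i,\beta_i,v_i$. If $\ell$ is a product of $d-4$ nef classes and no $\deg(\alpha_i\beta_ih^2\ell)$ vanishes, then
\begin{equation}\label{eq:main}
\deg(p^2\ell)+3\left(\sum_{i=1}^r\sqrt{\frac{2\deg(\alpha_i\beta_ihv_i\ell)^2}{\deg(\alpha_i\beta_ih^2\ell)}-\deg(\alpha_i\beta_iv_i^2\ell)}\right)^2\ge\frac{2\deg(ph^2\ell)^2}{\deg(h^4\ell)}.
\end{equation}
\end{theorem}

The radicands are nonnegative, so this contains the main theorem of \cite{Zen26}, which is the same statement with $25$ in place of $3$.

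To our knowledge, Zeng's is the only earlier proof. It first passes to $d=4$ by the descent lemma of Cattani--Kaplan--Schmid \cite{CKS87} and Kashiwara--Kawai \cite{KK87}, which comes from the theory of variations of Hodge structure. The Lefschetz decomposition of $p$ then reduces the problem to bounding a dual norm of each $\alpha_i\beta_iv_i$. That bound rests on a comparison lemma for the norms attached to Lorentzian forms, applied once for $\alpha_i$ and once for $\beta_i$ at the cost of a factor $5$ each time.

We replace the chain of comparisons by one observation. The identity
\[
h^2=\alpha\beta+\alpha(h-\beta)+(h-\alpha)h
\]
gives three Lorentzian forms, whose direct sum has three positive eigenvalues. Three orthogonal positive vectors can be written down at once: the vector $(h,h,h)$ and the two obvious syzygies among the summands. Bessel's inequality for these vectors gives the required bound. We use no descent lemma, dual norm, comparison lemma or Lefschetz decomposition, and nothing beyond linear algebra is assumed.

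We keep from \cite{Zen26} the norm \eqref{eq:norm}, the plan of combining the degree-two relation with the triangle inequality and a bound for each summand, and the perturbation of $f$. Lemma \ref{lem:cs} sharpens a Cauchy--Schwarz step of \cite[\S2]{Zen26}. Lemma \ref{lem:bessel} is a standard fact on indefinite forms, for which \cite{Bog74} is a general reference. Writing a Hodge--Riemann form as a sum of other such forms is familiar from McMullen's proof of Hard Lefschetz \cite{McM93}; see also \cite[Proposition 7.15]{AHK18}. The new ingredient is the use of the syzygies in Lemma \ref{lem:key}.

Section \ref{sec:forms} records two elementary inequalities for indefinite forms, and section \ref{sec:proof} contains the signature count and the proof of Theorem \ref{thm:main}.

\subsection*{AI disclosure} The proof and the text of this note were produced by Claude, an AI model.

\section{Estimates for indefinite forms}\label{sec:forms}

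Let $Q$ be a symmetric bilinear form on a finite-dimensional real vector space $W$, and abbreviate $Q(x,x)$ to $Q(x)$. The number of positive eigenvalues of $Q$ is the largest dimension of a subspace on which $Q$ is positive definite. This gives a reversed form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Suppose that $Q$ has exactly $m$ positive eigenvalues, and that $e_1,\ldots,e_m$ are pairwise orthogonal with $Q(e_j)>0$. Then
\[
Q(\xi)\le\sum_{j=1}^m\frac{Q(\xi,e_j)^2}{Q(e_j)}\qquad\text{for all }\xi\in W.
\]
\end{lemma}

\begin{proof}
The left side minus the right side is $Q(\eta)$, where $\eta=\xi-\sum_j\frac{Q(\xi,e_j)}{Q(e_j)}e_j$ is orthogonal to every $e_j$. If $Q(\eta)>0$, then $e_1,\ldots,e_m,\eta$ would span a positive definite subspace of dimension $m+1$.
\end{proof}

Now let $T$ be a \textit{Lorentzian} form on $W$, that is, a nondegenerate symmetric bilinear form with exactly one positive eigenvalue. Fix $h\in W$ with $T(h)>0$. Choose coordinates $x=(x_0,x')\in\R\times\R^{\dim W-1}$ in which
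\[
T(x,y)=x_0y_0-x'\cdot y',\qquad h=(h_0,0),\quad h_0>0.
\]
The Euclidean norm in these coordinates is given by
\begin{equation}\label{eq:norm}
\|x\|_T^2=x_0^2+|x'|^2=\frac{2T(h,x)^2}{T(h)}-T(x).
\end{equation}

\begin{lemma}\label{lem:cs}
If $T(u)$, $T(u,h)$, $T(h-u)$ and $T(h-u,h)$ are positive, then
\[
\frac{T(u,v)^2}{T(u,h)}\le\|v\|_T^2\qquad\text{for all }v\in W.
\]
\end{lemma}

\begin{proof}
The hypotheses say that $|u'|<u_0$ and $|u'|<h_0-u_0$. Multiplying these gives $u_0^2+|u'|^2<u_0h_0=T(u,h)$. By Cauchy--Schwarz, $T(u,v)^2\le(u_0^2+|u'|^2)\|v\|_T^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $(A^\bullet,\deg,K)$ have the K\"ahler package, with $d\ge4$. For now, let $h$ be ample and let $\ell$ be a product of $d-4$ ample classes. Write $\int z=\deg(z\ell)$ for $z\in A^4$. For ample $\gamma,\delta$, put
\[
T_{\gamma\delta}(x,y)=\int\gamma\delta xy,\qquad x,y\in A^1.
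\]
By the Hodge--Riemann relations with $k=0$ and $k=1$, this form is positive on pairs of ample classes and negative definite on the orthogonal complement of $h$. It is therefore Lorentzian, and we write $\|\cdot\|_{\gamma\delta}$ for its norm \eqref{eq:norm}. In this notation, the $i$-th square root in \eqref{eq:main} is $\|v_i\|_{\alpha_i\beta_i}$.

\begin{lemma}\label{lem:key}
Suppose that $\alpha$, $\beta$, $a=h-\alpha$ and $b=h-\beta$ are ample. If $v,w\in A^1$ satisfy $h^2w\ell=\alpha\beta v\ell$, then
\[
\|w\|_{h^2}^2\le3\|v\|_{\alpha\beta}^2.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:split}
h^2=\alpha\beta+\alpha b+ah,
\end{equation}
and the form $Q=T_{\alpha\beta}\oplus T_{\alpha b}\oplus T_{ah}$ on $A^1\oplus A^1\oplus A^1$ has exactly three positive eigenvalues. Call $(x,y,z)$ a \textit{syzygy} if $(\alpha\beta x+\alpha by+ahz)\ell=0$. By the definition of $Q$, a syzygy is orthogonal to every diagonal vector $(t,t,t)$. Put
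\[
e_1=(h,h,h),\qquad e_2=(b,-\beta,0),\qquad e_3=(a,a,-\alpha),\qquad \xi=(v-w,-w,-w).
\]
The last three are syzygies, hence orthogonal to $e_1$. Moreover,
\[
Q(e_2,e_3)=\int(\alpha\beta ba-\alpha b\beta a)=0,
\]
and the numbers
\[
Q(e_1)=\int h^4,\qquad Q(e_2)=\int\alpha\beta bh,\qquad Q(e_3)=\int\alpha ah^2
\]
are positive. So Lemma \ref{lem:bessel} applies to $e_1,e_2,e_3$. Computing $Q(\xi)$ from the orthogonal decomposition $(v,0,0)=\xi+(w,w,w)$, we obtain
\begin{equation}\label{eq:bessel}
\int\alpha\beta v^2-\int h^2w^2=Q(\xi)\le\frac{\left(\int\alpha\beta bv\right)^2}{\int\alpha\beta bh}+\frac{\left(\int\alpha\beta av\right)^2}{\int\alpha ah^2}\le2\|v\|_{\alpha\beta}^2.
\end{equation}
The last step is Lemma \ref{lem:cs} for $T_{\alpha\beta}$ with $u=b$ and with $u=a$, together with $\int\alpha ah^2\ge\int\alpha\beta ah$.

Finally, $\int h^3w=\int\alpha\beta hv$ by hypothesis, and $\int h^4\ge\int\alpha\beta h^2$ by \eqref{eq:split}. Hence \eqref{eq:bessel} gives
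\[
\|w\|_{h^2}^2=\frac{2\left(\int h^3w\right)^2}{\int h^4}-\int h^2w^2
\le\frac{2\left(\int\alpha\beta hv\right)^2}{\int\alpha\beta h^2}-\int\alpha\beta v^2+2\|v\|_{\alpha\beta}^2
=3\|v\|_{\alpha\beta}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that all $\alpha_i$, $\beta_i$, $h-\alpha_i$, $h-\beta_i$ and all factors of $\ell$ are ample. Then $h$ is ample, and Hard Lefschetz provides $w_i\in A^1$ with $h^2w_i\ell=\alpha_i\beta_iv_i\ell$. By \eqref{eq:relation}, the sum $w=\sum_iw_i$ satisfies $h(p-hw)\ell=0$. Thus $\int ph^2=\int h^3w$, and the Hodge--Riemann relation with $k=2$ gives
\[
0\le\int(p-hw)^2=\int p^2-\int h^2w^2.
\]
Combining these with the triangle inequality and Lemma \ref{lem:key}, we get
\[
\frac{2\left(\int ph^2\right)^2}{\int h^4}-\int p^2\le\|w\|_{h^2}^2\le\Bigl(\sum_{i=1}^r\|w_i\|_{h^2}\Bigr)^2\le3\Bigl(\sum_{i=1}^r\|v_i\|_{\alpha_i\beta_i}\Bigr)^2,
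\]
which is \eqref{eq:main}.

In the general case, fix $\omega\in K$ and let $0<\epsilon<1$. Add $\epsilon\omega$ to every $f(X_j)$ and to every factor of $\ell$, and replace $(A_i,B_i,V_i)$ by
\[
\bigl((1-\epsilon)A_i,\ (1-\epsilon)B_i,\ (1-\epsilon)^{-2}V_i\bigr).
\]
This preserves \eqref{eq:relation}. Since $\overline K+K\subseteq K$, the new factors of $\ell$ are ample, and the new homomorphism maps $\overline{K_R}\setminus\{0\}$ into $K$. The hypothesis on the denominators forces $A_i,B_i\ne0$, so after the replacement $A_i$, $B_i$, $H-A_i$ and $H-B_i$ all lie in $\overline{K_R}\setminus\{0\}$. By the first case, the perturbed data satisfy \eqref{eq:main}, with nonnegative radicands.

A product of $d$ nef classes has nonnegative degree, by continuity. So for the original data, \eqref{eq:split} gives $\deg(h^4\ell)\ge\deg(\alpha_i\beta_ih^2\ell)>0$. Every denominator therefore has a positive limit as $\epsilon\to0$, and the theorem follows.
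\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Hard Lefschetz was used only for $k=1$, where it follows from Poincar\'e duality and the nondegeneracy of $T_{h^2}$. Thus, for every $d\ge4$, Theorem \ref{thm:main} holds assuming only Poincar\'e duality and the mixed Hodge--Riemann relations with $k\le2$.
\item The choice $r=1$, $A_1=B_1=V_1=H$, $P=H^2$ shows that the constant in \eqref{eq:main} cannot be smaller than $1$. We do not claim that $3$ is optimal.
\end{enumerate}
\end{remark}

\end{document}
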